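\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\bt}{\boxtimes}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\BrPic}{\mathrm{BrPic}}
\newcommand{\EqBr}{\mathrm{EqBr}}
\newcommand{\uBrPic}{\underline{\BrPic}}
\newcommand{\uEqBr}{\underline{\EqBr}}

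\begin{document}

\title[Brauer-Picard groupoids and double centralizers]{Brauer-Picard groupoids and the double centralizer theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Etingof, Nikshych and Ostrik that the Drinfeld center embeds the Brauer-Picard 2-groupoid of fusion categories fully faithfully into the 2-groupoid of braided equivalences. The invertible bimodule category inducing a given braided equivalence $\Z(\C)\to\Z(\D)$ is obtained as any indecomposable summand of the category of $\Z(\C)$-module functors from $\D$ to $\C$. Its uniqueness, and the statement about 2-morphisms, are read off from the double centralizer theorem for a Morita context.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A fusion category is determined up to Morita equivalence by its Drinfeld center \cite[Theorem 3.1]{ENO3}. Etingof, Nikshych and Ostrik \cite{ENO2} showed that the center also accounts for the Morita equivalences themselves, and for the equivalences between them. Their theorem is the usual tool for computing Brauer-Picard groups. The purpose of this paper is to prove it in a simpler way.

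For fusion categories $\C$ and $\D$, let $\uBrPic(\C,\D)$ be the groupoid of invertible $(\C,\D)$-bimodule categories and isomorphism classes of bimodule equivalences. Let $\uEqBr(\Z(\C),\Z(\D))$ be the groupoid of braided equivalences $\Z(\C)\to\Z(\D)$ and isomorphisms of tensor functors. These are groupoids of morphisms in two 2-groupoids, $\uBrPic$ and $\uEqBr$. An invertible bimodule category $\M$ induces a braided equivalence $\Z(\M)$ of the centers, which turns left multiplication on $\M$ into right multiplication. This defines a 2-functor $\Z:\uBrPic\to\uEqBr$.

\begin{theorem}[{\cite[Theorem 1.1]{ENO2}}]\label{main}
For all fusion categories $\C$ and $\D$, the functor
\[
\Z:\uBrPic(\C,\D)\to\uEqBr(\Z(\C),\Z(\D))
\]
is an equivalence; that is, the 2-functor $\Z$ is fully faithful. In particular, the groups $\BrPic(\C)$ and $\EqBr(\Z(\C))$ are isomorphic.
\end{theorem}

The original proof transports a Lagrangian algebra along a braided equivalence and splits its image in $\C$ into indecomposable algebras. It uses Frobenius-Perron dimensions to get a bimodule category from each summand, shows that the choice of summand does not matter, and checks that the construction is inverse to $\Z$. The case of 2-morphisms is left to the reader. Davydov and Nikshych \cite{DN} follow the same plan. Kong and Zheng \cite{KZ} obtain the statement for equivalence classes of bimodule categories by constructing a multifusion category $\C\bt_{\Z(\C)}\D^{\rev}$ and proving that its center is trivial. Shimizu and Yadav \cite{SY} prove the full statement for finite tensor categories. They first classify module categories by Lagrangian algebras, and treat 2-morphisms separately, by means of the monodromy of invertible objects.

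The proof below needs no Lagrangian algebras, no dimensions, no tensor products over a braided category, and no nondegeneracy of the center. It rests on two textbook theorems: semisimplicity of categories of module functors, and the double centralizer theorem. It describes the inverse of $\Z$ as follows.

\begin{theorem}\label{explicit}
Let $\alpha:\Z(\C)\to\Z(\D)$ be a braided equivalence. Let $\Z(\C)$ act by left multiplication on $\C$ and, through $\alpha$, on $\D$. Then the $(\C,\D)$-bimodule category
\[
\U=\Fun_{\Z(\C)}(\D,\C),\qquad (XPY)(V)=X\otimes P(Y\otimes V),
\]
is a direct sum of copies of an invertible bimodule category $\M$ with $\Z(\M)\cong\alpha$. The number of copies is the number of simple objects of $\M$.
\end{theorem}

The argument has three steps. Call a bimodule category an \emph{$\alpha$-bimodule} if left multiplication by each $Z\in\Z(\C)$ is coherently identified with right multiplication by $\alpha(Z)$. First, every indecomposable $\alpha$-bimodule is invertible. Second, $\U$ is an $\alpha$-bimodule, the identification at $P\in\U$ being the module functor structure of $P$. These two steps give existence. Third, for any invertible $\alpha$-bimodule $\M$, one matrix entry of the double centralizer theorem reads
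\[
\M\bt\Fun_\C(\M,\C)\simeq\U .
\]
The right hand side depends only on $\alpha$, and this gives uniqueness for 1-morphisms and 2-morphisms at once.

\subsection{Organization}
Section~\ref{prelim} states the results we quote and recalls the construction of $\Z$, in terms of Morita contexts. The three steps are carried out in Section~\ref{alpha}. Both theorems are deduced in Section~\ref{proofs}.

\begin{remark}
1. The idea of finding $\M$ as a summand of a larger category comes from \cite{ENO3,ENO2}. Our $\U$ is another model of the category of modules over the transported algebra used there, and of the relative tensor product of \cite{KZ}. Versions of the decomposition $\U\simeq\M\bt\M^{\mathrm{op}}$ occur in \cite{KZ} and \cite{SY}. Structures similar to $\alpha$-bimodules are the one-sided bimodule categories of \cite{DN} and the braided bimodule categories of \cite{Sh}. Morita contexts of tensor categories go back to M\"uger \cite{Mu}. What we add is the observation that the evident $\alpha$-bimodule structure on $\U$ suffices for the whole theorem.

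2. We do not treat the non-invertible bimodule categories of \cite{KZ} or the non-semisimple categories of \cite{SY}. The classification of graded extensions in \cite{ENO2} is a separate result and is not discussed here.
\end{remark}

\section{Preliminaries}\label{prelim}

\subsection{General conventions}

The ground field is algebraically closed of characteristic zero, and $\C$, $\D$ denote fusion categories. Module categories are semisimple with finitely many simple objects, and functors are linear. Subcategories are full and closed under direct sums and summands. A module category is the direct sum of its minimal nonzero module subcategories, which we call its \emph{components}. Adjoints of module functors are module functors. See \cite[Chapter 7]{EGNO} for these facts.

We write tensor products and actions by juxtaposition, and use an object to denote its identity morphism. Associativity and unit constraints are suppressed, and so are the constraints of tensor and module functors unless we name them.

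An object $Z\in\Z(\C)$ carries a half-braiding $c_{Z,X}:ZX\to XZ$, $X\in\C$, and
\begin{equation}\label{hex}
\begin{aligned}
c_{Z,X_1X_2}&=(X_1\,c_{Z,X_2})\circ(c_{Z,X_1}X_2),\\
c_{ZW,X}&=(c_{Z,X}W)\circ(Z\,c_{W,X}).
\end{aligned}
\end{equation}
The braiding of $\Z(\C)$ is $c_{Z,W}$. The opposite convention reverses the braidings of all centers and does not affect Theorem~\ref{main}.

\subsection{Categories of module functors}

Let $\A$ be a multifusion category and let $\M,\N$ be left $\A$-module categories. The two theorems we rely on are the following.

\begin{theorem}[{\cite[\S2.4]{ENO1}, \cite[\S\S7.11--7.12]{EGNO}}]\label{ss}
The category $\Fun_\A(\M,\N)$ is semisimple with finitely many simple objects. For $\M\neq0$ the category $\Fun_\A(\M,\M)$ is multifusion, and it is fusion if and only if $\M$ is indecomposable.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.27]{EO}, \cite[Theorem 7.12.11]{EGNO}}]\label{dc}
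Suppose that every nonzero object of $\A$ acts on $\M$ by a nonzero functor, and let $\E=\Fun_\A(\M,\M)$. Then the action gives an equivalence $\A\to\Fun_\E(\M,\M)$.
\end{theorem}

The hypothesis of Theorem~\ref{dc} holds whenever $\A$ is fusion and $\M\ne0$. Recall also that left multiplication identifies $\Z(\A)$ with $\Fun_{\A\bt\A^\rev}(\A,\A)$. In particular, $\Z(\C)$ is a fusion category.

\subsection{Invertible bimodule categories and Morita contexts}

For a $(\C,\D)$-bimodule category $\M$ put $L_X(m)=Xm$ and $R_Y(m)=mY$. This defines tensor functors
\[
L:\C\to\Fun(\M,\M)_\D,\qquad R:\D^\rev\to\Fun_\C(\M,\M)
\]
to the categories of right and left module endofunctors. One calls $\M$ \emph{invertible} if it has an inverse for the tensor product of bimodule categories. That product enters only through the following standard criterion (cf.\ \cite[\S4.1]{ENO2}).

\begin{lemma}\label{crit}
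$\M$ is invertible if and only if $L$ and $R$ are equivalences.
\end{lemma}

\begin{proof}
If $\M$ is invertible, then $\M\bt_\D-$ is a 2-equivalence from left $\D$-module categories to left $\C$-module categories. It takes $\D$ to $\M$ and right multiplication by $Y$ to $R_Y$. So $R$ is an equivalence, and by symmetry so is $L$.

Conversely, $(N,m)\mapsto N(-)m$ induces a $\D$-bimodule equivalence $\Fun_\C(\M,\C)\bt_\C\M\simeq\Fun_\C(\M,\M)$; this is the usual model of the tensor product \cite[Theorem 2.2.3]{KZ}. Hence $\M$ has a left inverse if $R$ is an equivalence. By symmetry it has a right inverse if $L$ is an equivalence.
\end{proof}

Let $\M$ be invertible. Its \emph{Morita context} is the multifusion category $\T=\Fun_\C(\C\oplus\M,\C\oplus\M)^\rev$. Identifying a module functor out of $\C$ with its value at $\be$, and using $R$, we write
\[
\T=\begin{pmatrix}\T_{11}&\T_{12}\\ \T_{21}&\T_{22}\end{pmatrix}
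=\begin{pmatrix}\C&\M\\ \Fun_\C(\M,\C)&\D\end{pmatrix}.
\]
The products $Xm$ and $mY$ in $\T$ are the given actions, and the product of $m\in\T_{12}$ and $N\in\T_{21}$ is $N(m)$. Duality exchanges $\T_{12}$ and $\T_{21}$, so all four entries are nonzero. Let $\be_j$ be the unit of $\T_{jj}$. If $S\in\T_{ij}$ and $T\in\T_{jk}$ are nonzero, then $ST\ne0$, because $S^*S$ contains the simple object $\be_j$.

A central object of $\T$ commutes with $\be_1$ and $\be_2$, so it lies in $\T_{11}\oplus\T_{22}$. Taking its two entries gives braided functors $p_1:\Z(\T)\to\Z(\C)$ and $p_2:\Z(\T)\to\Z(\D)$.

\subsection{The functor $\Z$}\label{defZ}

For $Z\in\Z(\C)$ the half-braiding makes $L_Z$ a bimodule functor, and likewise $R_W$ for $W\in\Z(\D)$. Write $\Fun_{\C|\D}$ for bimodule functors. The next lemma is Schauenburg's theorem \cite{S} in matrix form; we include the short argument.

\begin{lemma}\label{square}
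Let $\M$ be invertible. All four functors in the square
\[
\begin{CD}
\Z(\T) @>{p_2}>> \Z(\D)\\
@V{p_1}VV @VV{R}V\\
\Z(\C) @>{L}>> \Fun_{\C|\D}(\M,\M)
\end{CD}
\]
are equivalences, and half-braidings give an isomorphism $Lp_1\cong Rp_2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{crit}, a left module endofunctor of $\M$ has the form $R_Y$. A compatible right module structure on it is a family of isomorphisms of $\C$-module functors $R_{YV}\cong R_{VY}$, natural and multiplicative in $V\in\D$. This is the same as a half-braiding on $Y$, and morphisms correspond in the same way. So $R$ is an equivalence, and by symmetry so is $L$.

This argument also applies to the first row $\C\oplus\M$ of $\T$, viewed as a $(\C,\T)$-bimodule category. Indeed, its left module endofunctors form $\T^\rev$ by definition, and its right module endofunctors form $\C$ by Theorem~\ref{dc}. Thus $\Z(\C)$ and $\Z(\T)$ are both equivalent to its category of bimodule endofunctors. By \eqref{hex}, the half-braiding of $\widetilde Z\in\Z(\T)$ is an isomorphism of bimodule functors from left multiplication by $p_1(\widetilde Z)$ to right multiplication by $\widetilde Z$. Hence $p_1$ is an equivalence. Restriction to $\M$ gives $Lp_1\cong Rp_2$, so $p_2$ is an equivalence too.
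\end{proof}

The braided equivalence attached to $\M$ is $\Z(\M)=p_2p_1^{-1}\cong R^{-1}L$. This is the equivalence of \cite[\S5.1]{ENO2}, where it is written in the opposite direction. The half-braiding of $p_1^{-1}(Z)$ provides isomorphisms
\[
\tau^\M_{Z,m}:Zm\to m\,\Z(\M)(Z),\qquad Z\in\Z(\C),\ m\in\M .
\]
A bimodule equivalence $G:\M\to\N$ gives, by transport of structure, an isomorphism $\Z(G):\Z(\M)\to\Z(\N)$. It is determined by
\begin{equation}\label{ZG}
\tau^\N_{Z,G(m)}=\bigl(G(m)\,\Z(G)_Z\bigr)\circ G(\tau^\M_{Z,m}).
\end{equation}

\subsection{Functors commuting with the center}

Let $\T$ be a Morita context as above. Its center acts on each $\T_{ij}$ by left multiplication.

\begin{proposition}\label{entry}
For all $i,j,k,l$ the functor
\[
\T_{ij}\bt\T_{kl}\to\Fun_{\Z(\T)}(\T_{jk},\T_{il}),\qquad S\bt T\mapsto(V\mapsto SVT),
\]
is an equivalence. The module structure of $V\mapsto SVT$ is given by the half-braidings $\widetilde ZS\to S\widetilde Z$, $\widetilde Z\in\Z(\T)$.
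\end{proposition}

\begin{proof}
Let $\T\bt\T^\rev$ act on $\T$. A simple object $S\bt T$ with $S\in\T_{ij}$, $T\in\T_{kl}$ acts by a nonzero functor, since $SVT\neq0$ for $0\ne V\in\T_{jk}$. The module endofunctors form $\Z(\T)$. So Theorem~\ref{dc} gives
\[
\T\bt\T^\rev\simeq\Fun_{\Z(\T)}(\T,\T)=\bigoplus_{i,j,k,l}\Fun_{\Z(\T)}(\T_{jk},\T_{il}),
\]
and this equivalence takes $\T_{ij}\bt\T_{kl}$ into the summand with the same indices.
\end{proof}

As a first consequence we recover the surjectivity of forgetful functors.

\begin{corollary}\label{dom}
Let $\M$ be an indecomposable left $\C$-module category. Every $\C$-module endofunctor of $\M$ is a direct summand of $L_Z$ for some $Z\in\Z(\C)$. In particular, every object of $\C$ is a direct summand, in $\C$, of a central object. The same holds for right module categories.
\end{corollary}

\begin{proof}
Put $\E=\Fun_\C(\M,\M)^\rev$. It is a fusion category, and $\M$ is an invertible $(\C,\E)$-bimodule category by Theorem~\ref{dc} and Lemma~\ref{crit}. Let $\T$ be its Morita context. By Proposition~\ref{entry}, $\Fun_{\Z(\T)}(\E,\E)\simeq\E\bt\E^\rev$ has a simple unit. So $\E$ is indecomposable over $\Z(\T)$, and is therefore generated by $\be_2$. Thus every object of $\E$ is a summand of some $p_2(\widetilde Z)$, which acts on $\M$ as $L_{p_1(\widetilde Z)}$ by Lemma~\ref{square}.

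For the second claim take $\M=\C$ and evaluate at $\be$. For the third, reverse the tensor product.
\end{proof}

\section{Bimodule categories compatible with a braided equivalence}\label{alpha}

In this section we fix a braided equivalence $\alpha:\Z(\C)\to\Z(\D)$ and write $Z'=\alpha(Z)$.

\subsection{Definition of $\alpha$-bimodules}

\begin{definition}
An \emph{$\alpha$-bimodule} is a $(\C,\D)$-bimodule category $\M$ with an \emph{$\alpha$-structure}, that is, isomorphisms $\tau_{Z,m}:Zm\to mZ'$, natural in $Z\in\Z(\C)$ and $m\in\M$, such that
\begin{align}
\tau_{Z,Xm}&=(X\,\tau_{Z,m})\circ(c_{Z,X}\,m), && X\in\C,\label{t1}\\
\tau_{Z,mY}&=(m\,c_{Z',Y})\circ(\tau_{Z,m}\,Y), && Y\in\D,\label{t2}\\
\tau_{ZW,m}&=(\tau_{Z,m}\,W')\circ(Z\,\tau_{W,m}), && W\in\Z(\C).\label{t3}
\end{align}
An \emph{$\alpha$-functor} is a bimodule functor $G$ between $\alpha$-bimodules such that $G(\tau_{Z,m})=\tau_{Z,G(m)}$. An \emph{$\alpha$-equivalence} is an $\alpha$-functor which is an equivalence.
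\end{definition}

Conditions \eqref{t1} and \eqref{t2} say exactly that $\tau_{Z,-}:L_Z\to R_{Z'}$ is an isomorphism of bimodule functors. An $\alpha$-structure restricts to every bimodule subcategory. Composites of $\alpha$-functors and quasi-inverses of $\alpha$-equivalences are $\alpha$-functors. If $\M$ is invertible, then $\tau^\M$ is a $\Z(\M)$-structure, by \eqref{hex} applied in $\T$.

\begin{lemma}\label{fiber}
Let $\M$ and $\N$ be invertible bimodule categories.
\begin{enumerate}
\item[(i)] The formula $\tau_{Z,m}=(m\,\eta_Z)\circ\tau^\M_{Z,m}$ is a bijection between isomorphisms of tensor functors $\eta:\Z(\M)\to\alpha$ and $\alpha$-structures on $\M$.
\item[(ii)] Let $\eta^\M$ and $\eta^\N$ define $\alpha$-structures on $\M$ and $\N$. A bimodule equivalence $G:\M\to\N$ is an $\alpha$-functor if and only if $\eta^\N\circ\Z(G)=\eta^\M$.
\end{enumerate}
\end{lemma}

\begin{proof}
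(i) The functor $R:\Z(\D)\to\Fun_{\C|\D}(\M,\M)$ is fully faithful. So the natural families $\tau$ satisfying \eqref{t1} and \eqref{t2} correspond under this formula to the natural isomorphisms $\eta$. Since $\tau^\M$ satisfies \eqref{t3}, the family $\tau$ does so if and only if $\eta_{ZW}=\eta_Z\otimes\eta_W$.

(ii) We have $G(\tau_{Z,m})=(G(m)\,\eta^\M_Z)\circ G(\tau^\M_{Z,m})$. By \eqref{ZG}, $\tau_{Z,G(m)}$ is given by the same expression with $\eta^\N\circ\Z(G)$ in place of $\eta^\M$. The claim follows because $R$ is faithful for $\N$.
\end{proof}

\subsection{Invertibility of components}

\begin{proposition}\label{inv}
Let $\M$ be an $\alpha$-bimodule. Each component of $\M$ as a left $\C$-module category is an invertible $\alpha$-bimodule.
\end{proposition}

\begin{proof}
By Corollary~\ref{dom}, any $Y\in\D$ is a summand of some $Z'$, so $mY$ is a summand of $mZ'\cong Zm$. Likewise, for $X\in\C$ the object $Xm$ is a summand of some $Zm\cong mZ'$. Hence a subcategory of $\M$ is stable under $\C$ if and only if it is stable under $\D$. Replacing $\M$ by the given component, we may assume that $\M$ is indecomposable over $\C$ and over $\D$.

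Now apply Corollary~\ref{dom} on each side, and use $L_Z\cong R_{Z'}$. We obtain:
\begin{enumerate}
\item[(a)] every left $\C$-module endofunctor of $\M$ is a summand of some $R_Y$;
\item[(b)] every right $\D$-module endofunctor of $\M$ is a summand of some $L_X$.
\end{enumerate}

We claim that (b) makes $R:\D^\rev\to\Fun_\C(\M,\M)$ fully faithful. (This is an instance of the duality between surjective and fully faithful tensor functors \cite[\S7.17]{EGNO}.) By Theorem~\ref{dc} for $\D^\rev$, morphisms $Y_1\to Y_2$ correspond bijectively to natural transformations $f:R_{Y_1}\to R_{Y_2}$ such that
\[
f_{G(m)}=G(f_m)\qquad\text{for all } G\in\Fun(\M,\M)_\D,\ m\in\M .
\]
Both sides of this equation are natural in $G$, so by (b) it is enough to impose it for the functors $G=L_X$. For these it says that $f$ is a morphism of $\C$-module functors. This proves the claim.

Idempotents split in $\D$, so the claim and (a) show that $R$ is an equivalence. By symmetry so is $L$, and Lemma~\ref{crit} applies.
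\end{proof}

\subsection{The $\alpha$-bimodule $\U$}

Let $\U=\Fun_{\Z(\C)}(\D,\C)$, as in Theorem~\ref{explicit}. An object of $\U$ is a functor $P:\D\to\C$ with natural isomorphisms $s^P_{Z,V}:Z\,P(V)\to P(Z'V)$ satisfying
\begin{equation}\label{s3}
s^P_{ZW,V}=s^P_{Z,W'V}\circ(Z\,s^P_{W,V}).
\end{equation}
The category $\U$ is semisimple by Theorem~\ref{ss}. It is nonzero: compose the right adjoint of the module functor $\Z(\C)\to\D$, $Z\mapsto Z'$, with the forgetful functor $\Z(\C)\to\C$.

Left multiplications by $X\in\C$ and by $Y\in\D$ are $\Z(\C)$-module endofunctors of $\C$ and of $\D$, by means of $c_{Z,X}$ and $c_{Z',Y}$. By \eqref{hex}, composition with them makes $\U$ a $(\C,\D)$-bimodule category. Explicitly,
\begin{align}
(XP)(V)&=X\,P(V), & s^{XP}_{Z,V}&=(X\,s^P_{Z,V})\circ(c_{Z,X}\,P(V)),\label{s1}\\
(PY)(V)&=P(YV), & s^{PY}_{Z,V}&=P(c_{Z',Y}V)\circ s^P_{Z,YV}.\label{s2}
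\end{align}

\begin{proposition}\label{Ualpha}
The isomorphisms $\tau_{Z,P}=s^P_{Z,-}:ZP\to PZ'$ form an $\alpha$-structure on $\U$.
\end{proposition}

\begin{proof}
Naturality is clear, and \eqref{t1}, \eqref{t2}, \eqref{t3} are the formulas \eqref{s1}, \eqref{s2}, \eqref{s3}. It remains to check that $\tau_{W,P}$ is a morphism in $\U$, that is,
\[
s^{PW'}_{Z,V}\circ(Z\,s^P_{W,V})=s^P_{W,Z'V}\circ s^{WP}_{Z,V}.
\]
By \eqref{s2} and \eqref{s3}, the left hand side is $P(c_{Z',W'}V)\circ s^P_{ZW,V}$. By \eqref{s1}, \eqref{s3} and the naturality of $s^P$, the right hand side is
\[
s^P_{WZ,V}\circ(c_{Z,W}\,P(V))=P(\alpha(c_{Z,W})V)\circ s^P_{ZW,V}.
\]
These agree because $\alpha$ is braided.
\end{proof}

\subsection{The decomposition of $\U$}

Let $\M$ be an $\alpha$-bimodule and let $N\in\Fun_\C(\M,\C)$. Define $\Theta_N:\M\to\U$ by
\[
\Theta_N(m)(V)=N(mV),\qquad s^{\Theta_N(m)}_{Z,V}=N(\tau_{Z,m}V).
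\]
Condition \eqref{t3} gives \eqref{s3}, so $\Theta_N(m)$ is an object of $\U$. Comparing \eqref{t1}, \eqref{t2} with \eqref{s1}, \eqref{s2} gives $\Theta_N(Xm)=X\Theta_N(m)$ and $\Theta_N(mY)=\Theta_N(m)Y$. Finally, $\Theta_N(\tau_{Z,m})=\tau_{Z,\Theta_N(m)}$ by definition. Thus $\Theta_N$ is an $\alpha$-functor, and it depends functorially on $N$.

If $G$ is an $\alpha$-functor with values in $\M$, then the identification $N(G(mV))=N(G(m)V)$ is an isomorphism of bimodule functors
\begin{equation}\label{nat}
\Theta_{N\circ G}\cong\Theta_N\circ G .
\end{equation}

\begin{proposition}\label{decomp}
Let $\M$ be an invertible $\alpha$-bimodule. For each simple $N\in\Fun_\C(\M,\C)$, the functor $\Theta_N$ is an $\alpha$-equivalence of $\M$ onto a component $\U_N$ of the left $\C$-module category $\U$. The assignment $N\mapsto\U_N$ is a bijection from isomorphism classes of simple objects to components.
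\end{proposition}

\begin{proof}
By Lemma~\ref{fiber}(i) we may assume that $\alpha=\Z(\M)$ and $\tau=\tau^\M$. Let $\T$ be the Morita context of $\M$, and identify $\Z(\T)$ with $\Z(\C)$ by $p_1$. Then $\U=\Fun_{\Z(\T)}(\T_{22},\T_{11})$, the object $N(mV)$ is the product $mVN$ in $\T$, and $\tau_{Z,m}$ is the half-braiding. So
\[
\M\bt\Fun_\C(\M,\C)\to\U,\qquad m\bt N\mapsto\Theta_N(m),
\]
is the equivalence of Proposition~\ref{entry} for $(i,j,k,l)=(1,2,2,1)$.

It follows that $\Theta_N$ is fully faithful for simple $N$, and that $\U$ is the direct sum of the essential images $\U_N$, one for each isomorphism class. Each $\U_N$ is indecomposable over $\C$, because $\Fun_\C(\M,\M)\simeq\D^\rev$ has a simple unit.
\end{proof}

\section{Proof of Theorems~\ref{main} and \ref{explicit}}\label{proofs}

\subsection{Essential surjectivity}\label{surj}
Let $\alpha:\Z(\C)\to\Z(\D)$ be a braided equivalence, and let $\M$ be a component of the nonzero left $\C$-module category $\U$. By Propositions~\ref{Ualpha} and \ref{inv}, $\M$ is an invertible $\alpha$-bimodule. Hence $\Z(\M)\cong\alpha$ by Lemma~\ref{fiber}(i).

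By Proposition~\ref{decomp}, $\U$ is a direct sum of copies of $\M$, indexed by the simple objects of $\T_{21}$. Duality matches these with the simple objects of $\T_{12}=\M$. This proves Theorem~\ref{explicit}.

\subsection{Fullness}
Let $\M,\N$ be invertible, and let $\eta:\Z(\M)\to\Z(\N)$ be an isomorphism of tensor functors. Put $\alpha=\Z(\N)$, and give $\M$ and $\N$ the $\alpha$-structures corresponding to $\eta$ and to $\id$. By Proposition~\ref{decomp}, each of them is $\alpha$-equivalent to every component of $\U$. So there is an $\alpha$-equivalence $G:\M\to\N$, and $\Z(G)=\eta$ by Lemma~\ref{fiber}(ii).

\subsection{Faithfulness}
Since $\Z$ is a functor between groupoids, it suffices to show that a bimodule autoequivalence $G$ of an invertible $\M$ with $\Z(G)=\id$ is isomorphic to the identity. Put $\alpha=\Z(\M)$ and $\tau=\tau^\M$. Then $G$ is an $\alpha$-functor by Lemma~\ref{fiber}(ii).

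Choose a simple $N\in\Fun_\C(\M,\C)$. The functor $N\circ G$ is also simple, and \eqref{nat} shows that $\U_{N\circ G}=\U_N$. Hence $N\circ G\cong N$ by Proposition~\ref{decomp}, and therefore
\[
\Theta_N\circ G\cong\Theta_{N\circ G}\cong\Theta_N
\]
as bimodule functors. Since $\Theta_N$ is fully faithful, $G$ is isomorphic to the identity as a bimodule functor.

Thus $\Z$ is essentially surjective, full and faithful on each groupoid of morphisms, which is Theorem~\ref{main}. \qed

\end{document}
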